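\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{case}[theorem]{Case}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{An elementary proof of the Admissible Topology Theorem\\ for totally umbilic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adams, Meeks and Ramos that, for each $H\in[0,1)$, every surface of finite negative Euler characteristic has a proper, two-sided, totally umbilic embedding with mean curvature $H$ in some hyperbolic 3-manifold of finite volume, and that no other topological type occurs. All the examples come from one construction with right-angled dodecahedra or ideal octahedra. The converse, including properness, comes from a direct comparison of area with volume.
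\end{abstract}

\section{Introduction.}

This note proves the two main theorems of Adams, Meeks and Ramos~\cite{amr} by classical hyperbolic geometry. Manifolds are connected and need not be orientable, and hyperbolic manifolds are complete. A surface in a 3-manifold is complete and injectively immersed, but is not assumed to be proper. A surface has \emph{finite negative Euler characteristic} if it is a closed surface minus a finite, possibly empty, set and has $\chi<0$.

\begin{theorem}\label{restrict}
Every totally umbilic surface $\Sigma$ in a hyperbolic 3-manifold $N$ of finite volume is proper. If $H\geq0$ is its mean curvature, then:
\begin{enumerate}
\item\label{sphere} For $H>1$, $\Sigma$ is a geodesic sphere.
\item\label{flat} For $H=1$, $\Sigma$ is a flat torus or Klein bottle in a cusp end of $N$.
\item\label{neg} For $H<1$, $\Sigma$ has finite negative Euler characteristic. In addition:
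\begin{enumerate}
\item\label{area} $\Area(\Sigma)=2\pi\chi(\Sigma)/(H^2-1)$.
\item\label{isotopy} Whenever $0<H'<H$, an ambient isotopy carries $\Sigma$ to a totally umbilic surface of mean curvature $H'$.
\item\label{limit} When $H>0$, these surfaces converge, as $H'\to0$, to a totally geodesic surface $\Sigma_0$. Either $\Sigma_0$ is two-sided and isotopic to $\Sigma$, or it is one-sided and $\Sigma$ is diffeomorphic to its two-sided double cover.
\end{enumerate}
\end{enumerate}
\end{theorem}

The second theorem says that item~\ref{neg} gives the only restriction on the topology. We prove its existence half in the sharper form of~\cite[Theorem~5.1]{amr}; see Theorem~\ref{exist}.

\begin{theorem}[Admissible Topology Theorem]\label{admiss}
Fix $H\in[0,1)$. Up to diffeomorphism, the totally umbilic surfaces of mean curvature $H$ in hyperbolic 3-manifolds of finite volume are exactly the surfaces of finite negative Euler characteristic.
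\end{theorem}

The only earlier proof known to us is the one in~\cite{amr}. There, Theorem~\ref{restrict} rests on the Ratner--Shah theorem and on work of Meeks and Ramos on properly immersed surfaces. The examples are built case by case from hyperbolicity theorems for link complements, Dehn filling and Mostow rigidity, and large values of $H$ are reached through the theorem, due to Agol, Wise and others, that hyperbolic 3-manifold groups are LERF. None of these results is used here. Besides textbook facts on hyperbolic manifolds, we need only Poincar\'e's theorem on reflection groups and the theorems of Malcev and Selberg on linear groups, which are stated in Section~\ref{secrefl}. We do keep from~\cite{amr} the plan of treating umbilic surfaces as parallels of geodesic ones, and of removing their self-intersections in a finite cover.

Our replacement for the Ratner--Shah theorem is Theorem~\ref{planes}, which for closed $N$ follows from a theorem of Zeghib~\cite{zeghib} on geodesic laminations. Its proof is close to Breslin's volume argument for boundary leaves~\cite{breslin}. The main step is a version of Kojima's result that a hyperbolic 3-manifold of finite volume has geodesic boundary of finite area~\cite{kojima}, and it uses disjoint projections of planes as in Basmajian~\cite{basmajian}. For the examples, we place a right-angled polyhedron on each side of each tile of the surface, as Martelli~\cite{martelli} does one dimension higher. Reflecting in the free faces is Scott's method~\cite{scott} (see~\cite{alr} for the cusped case), and it exhibits the surface group as a retract of a lattice. Residual finiteness is known to be enough to separate a retract~\cite{haglund,lr}, and this is why LERF can be avoided.

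\section{The proof of Theorem~\ref{restrict}.}\label{secrestrict}

We first show that a plane which does not cross its translates projects to a surface of finite area, and then deduce Theorem~\ref{restrict}. Planes in $\HH$ are always totally geodesic, and $(x,y,z)$, with $z>0$, are upper half-space coordinates. The following notation is used throughout the paper.

\begin{definition}\label{parallel}
Let $N=\HH/\G$ be a hyperbolic 3-manifold and let $\Pi$ be a plane with a chosen positive side. Let $G\subset\G$ be the subgroup preserving $\Pi$ and each of its sides. For $t\geq0$, let $\Pi_t$ be the surface obtained by moving $\Pi$ a distance $t$ along its positive normal geodesics. This motion induces the \emph{$t$-parallel immersion}
$$f_t\colon \Pi/G\to N.$$
\end{definition}

The immersion $f_t$ is two-sided and totally umbilic, has mean curvature $\tanh t$, and multiplies lengths by $\cosh t$. It is injective exactly when $\g\Pi_t\cap\Pi_t=\varnothing$ for every $\g\in\G\setminus G$.

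\begin{lemma}\label{proper}
If $\Pi/G$ has finite area, then $(p,t)\mapsto f_t(p)$ is proper on $(\Pi/G)\times[0,T]$ for every $T\geq0$.
\end{lemma}

\begin{proof}
The ends of $\Pi/G$ are cusps, so the points of a divergent sequence lie on essential loops whose lengths tend to zero. These loops remain essential in $N$, because $G\subset\G$. Hence the injectivity radius of $N$ tends to zero along the image sequence, and $f_0$ is proper. The lemma follows because $d(f_t(p),f_0(p))\leq t$.
\end{proof}

Next consider disjoint planes $P$ and $Q$, with $P$ regarded as fixed. Let $Q^+$ be the closed half-space bounded by $Q$ that misses $P$. The \emph{center} $c_Q\in P\cup\partial_\infty P$ is the foot of the common perpendicular if $d(P,Q)>0$, and is the common ideal point otherwise. For $p\in P$ and $s>0$, put
$$u_Q(p)=\sinh d(p,Q),\qquad U_Q(s)=\{p\in P\mid u_Q(p)<s\}.$$

\begin{lemma}\label{twoplanes}
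With this notation:
\begin{enumerate}
\item\label{ray} The geodesic normal to $P$ at any point of $U_Q(1)$ crosses $Q$.
\item\label{push} Moving each point along the geodesic from $c_Q$ until $u_Q$ has increased by $\frac12$ defines an area-preserving injection of $U_Q(\frac12)\setminus\{c_Q\}$ into $U_Q(1)\setminus U_Q(\frac12)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the hyperboloid model, let $n$ and $q$ be unit normals to $P$ and $Q$. For $p\in U_Q(1)$ we have $|\langle p,q\rangle|=u_Q(p)<1\leq|\langle n,q\rangle|$. So $\langle p\cosh t+n\sinh t,q\rangle$ changes sign, which is item~\ref{ray}.

If $d(P,Q)>0$, then $u_Q=a\cosh r$ in polar coordinates $(r,\theta)$ about $c_Q$, where $a=\sinh d(P,Q)$. The area element of $P$ is then $a^{-1}du_Q\,d\theta$. Otherwise we may take $P=\{y=0\}$ and $Q=\{y=a\}$ with $a>0$. Then $u_Q=a/z$, and the area element is $a^{-1}du_Q\,dx$. In both cases translation in the coordinate $u_Q$ preserves area, which is item~\ref{push}.
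\end{proof}

\begin{theorem}\label{planes}
In Definition~\ref{parallel}, suppose that $N$ has finite volume and that any two $\G$-translates of $\Pi$ are equal or disjoint. Then $\Pi/G$ has finite area.
\end{theorem}

\begin{proof}
Let $\cL$ be the closure of the orbit $\G\Pi$ in the space of planes, and call its members \emph{leaves}. Distinct leaves are disjoint, since crossing is an open condition. The leaves that meet a given compact set form a compact family.

\begin{claim}\label{gap}
There is a leaf $P$ with a side from which no sequence of other leaves converges to $P$.
\end{claim}

\begin{proof}
The fixed point pairs of loxodromic elements of the lattice $\G$ are dense in $\partial_\infty\HH\times\partial_\infty\HH$, so every open disk at infinity contains a translate of $\partial_\infty\Pi$. Hence there are leaves $P_1,P_2,P_3$ bounding pairwise disjoint closed half-spaces. Take a geodesic triangle with vertices $p_i\in P_i$. The leaf $P_i$ misses the side opposite $p_i$. Every other leaf misses the vertices, and so meets either no side or two sides. Thus a leaf meeting $[p_1,p_2]$ meets exactly one of $[p_1,p_3]$ and $[p_2,p_3]$.

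This divides the points of $[p_1,p_2]$ that lie on leaves into two disjoint closed sets, one containing $p_1$ and the other $p_2$. By connectedness, some point $o$ of the segment lies on no leaf. Let $P$ be a leaf nearest to $o$. Leaves converging to $P$ from the side of $o$ would eventually cross the perpendicular from $o$ to $P$, and so would be nearer still.
\end{proof}

Fix this $P$, call the side given by the claim its \emph{free side}, and let $G_P\subset\G$ be the subgroup preserving $P$ and each of its sides. For leaves $Q_1,Q_2\neq P$, the half-spaces $Q_1^+$ and $Q_2^+$ are disjoint or nested, because their boundaries do not cross and both miss $P$.

\begin{claim}\label{estimate}
$\Area(P/G_P)\leq 10\Vol(N)$.
\end{claim}

\begin{proof}
Let $\cA$ be the set of leaves $Q$ on the free side for which $Q^+$ is maximal. These maximal half-spaces are pairwise disjoint, hence countable in number, and $G_P$ permutes them. Every leaf $Q'$ on the free side lies in one of them. Indeed, by Claim~\ref{gap}, a segment from $P$ to $Q'$ meets a first leaf $Q$ after $P$, and then $Q\in\cA$ and $Q'\subset Q^+$.

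By Lemma~\ref{twoplanes}, the normal ray leaving a point of $U_Q(1)$ on the free side ends up in $Q^+$. So the sets $U_Q(1)$, $Q\in\cA$, are pairwise disjoint. Let
$$X=P\setminus\bigcup_{Q\in\cA}U_Q(\tfrac12).$$
The maps of Lemma~\ref{twoplanes} combine to give a $G_P$-equivariant, area-preserving injection of $P\setminus X$, minus countably many centers, into $X$. Therefore $\Area(P/G_P)\leq2\Area(X/G_P)$.

Every leaf on the free side is at distance at least $\sinh^{-1}(\frac12)>\frac25$ from $X$. Let $W$ be the union of the open normal segments of length $\frac15$ that leave $X$ on the free side. Then $P$ is the unique leaf nearest to each point of $W$. Consequently, any $\g\in\G$ with $\g W\cap W\neq\varnothing$ lies in $G_P$. Thus $W/G_P$ injects into $N$, and
$$\Vol(N)\geq\Area(X/G_P)\int_0^{1/5}\cosh^2t\,dt\geq\tfrac1{10}\Area(P/G_P),$$
as claimed.
\end{proof}

It remains to show that $P$ is a translate of $\Pi$. If it is not, then there are leaves $Q\neq P$ arbitrarily close to $P$. By Claim~\ref{estimate}, $G_P$ acts on $P$ as a lattice, so it contains hyperbolic elements $g_1,g_2$ with no common fixed point in $P\cup\partial_\infty P$. Fix $p\in P$, and take $Q$ so close to $P$ that $u_Q<1$ at $p$, $g_1^{-1}p$ and $g_2^{-1}p$. By Lemma~\ref{twoplanes}, one normal ray at $p$ ends up in both $Q^+$ and $g_iQ^+$, so these half-spaces are nested. They are also at the same distance from $P$.

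It follows that they have the same center. Indeed, if the distance is positive, the shortest segment from $P$ to the smaller half-space is also shortest to the larger. If it is zero, the point at which the smaller one touches $\partial_\infty P$ is also the point at which the larger one does. Hence $g_1$ and $g_2$ both fix $c_Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{restrict}]
Write $N=\HH/\G$. Since $\Sigma$ is complete and totally umbilic, its universal cover maps isometrically onto a surface $E\subset\HH$. This is a sphere if $H>1$, a horosphere if $H=1$, and a surface $\Pi_T$ with $\tanh T=H$ if $H<1$. Since $\Sigma$ is injectively immersed, the translates of $E$ are equal or disjoint, and $\Sigma=E/\G_E$, where $\G_E$ is the stabilizer of $E$.

If $H>1$, then $\G_E$ fixes the center of $E$ and is trivial. This gives item~\ref{sphere}.

If $H=1$, then $E$ bounds a horoball $B$ centered at an ideal point $\xi$, and two translates of $B$ can meet only if they are concentric. Suppose that $\xi$ is not a cusp point of $\G$. A ray toward $\xi$ then returns to a compact part of $N$ at arbitrarily large times, so there are translates $\g_nB$ that eventually contain any given point. All translates of $B$ are therefore concentric, which is impossible because a lattice fixes no ideal point. So $\xi$ is a cusp point, which gives item~\ref{flat}.

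Now let $H<1$. The surface $E=\Pi_T$ separates $\HH$ into two regions, which abut the two disks bounded by $\partial_\infty\Pi$. If $\g\Pi$ crossed $\Pi$, then $\g E$ would accumulate on both open disks, and so would meet $E$ without being equal to it. Thus Theorem~\ref{planes} applies, and $\Pi/G$ has finite area. The group $G$ equals $\G_E$ when $H>0$, and has index at most two in $\G_E$ when $H=0$. Hence $\Sigma$ has finite area, and it is proper by Lemma~\ref{proper}. A complete surface of finite area and constant curvature $H^2-1<0$ has finite topology and satisfies $(H^2-1)\Area(\Sigma)=2\pi\chi(\Sigma)$. This proves the first assertion of item~\ref{neg} and item~\ref{area}.

We next check that $f_t$ is injective for $0<t<T$. Let $A$ be the closed half-space on the negative side of $\Pi$, and suppose that $p\in\Pi_t\cap\g\Pi_t$ with $\g\notin G$. The point of $E$ on the normal through $p$ is within distance $T$ of $\g A$. As $E$ is connected and misses $\g E=\{d(\cdot,\g A)=T\}$, all of $E$ is within distance $T$ of $\g A$. Comparing ideal boundaries gives $\Pi\subset\g A$. The foot $q$ of $p$ on $\Pi$ is therefore a point of $\g A$ at distance $t=d(p,\g A)$ from $p$. So both $\Pi$ and $\g\Pi$ are perpendicular to $[p,q]$ at $q$. This forces $\g A=A$, contradicting $\g\notin G$.

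By Lemma~\ref{proper}, the embeddings $f_t$ form a proper isotopy on each compact subinterval of $(0,T]$. Its unit velocity field extends to a bounded time-dependent vector field on $N$, whose flow gives item~\ref{isotopy}. Finally, $f_0$ covers the embedded totally geodesic surface $\Sigma_0=\Pi/\G_\Pi$, where $\G_\Pi$ is the stabilizer of $\Pi$. If $G=\G_\Pi$, then $\Sigma_0$ is two-sided and the isotopy continues to $t=0$. Otherwise $\Sigma_0$ is one-sided and $f_0$ is its two-sided double cover. This is item~\ref{limit}.
\end{proof}

\section{Results on right-angled reflection groups.}\label{secrefl}

Here we state the two classical theorems on which the construction depends, and describe the polyhedron to which we apply them.

\begin{theorem}[{Poincar\'e; see~\cite[Sections~7.1 and~13.5]{ratcliffe}}]\label{poincare}
Let $C\subset\HH$ be a convex polyhedron with a locally finite, possibly infinite, family of faces, and with all dihedral angles equal to $\pi/2$. Let $R$ be the group generated by the reflections in its faces. Then the polyhedra $rC$, $r\in R$, form a locally finite cover of $\HH$, and distinct elements of $R$ give polyhedra with disjoint interiors. The defining relations of $R$ say that each generator has order two and that reflections in faces with a common edge commute.
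\end{theorem}

\begin{theorem}[Malcev~\cite{malcev}, Selberg~\cite{selberg}]\label{linear}
Let $\Lambda$ be a finitely generated group of invertible real matrices and let $\cF\subset\Lambda\setminus\{1\}$ be finite. Then $\Lambda$ has a torsion-free normal subgroup of finite index that is disjoint from $\cF$.
\end{theorem}

Let $\Delta$ be either the compact regular right-angled dodecahedron or the regular ideal octahedron, which is also right-angled. Reflecting $\Delta$ repeatedly in its faces produces a tiling of $\HH$. The full symmetry group $\Lambda\subset O(3,1)$ of this tiling is discrete. It is finitely generated, by the face reflections and the symmetries of $\Delta$.

A \emph{wall} is a plane containing a face of a tile. Near any point of $\HH$, the tiles are the regions cut out by at most three mutually perpendicular walls. In particular, each tile lies on one side of each wall, distinct walls that meet are perpendicular, and a tile that meets a wall has a face in it. The faces in a wall tile that wall, with neighboring faces being mirror images.

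Fix a wall $\Pi$ and a positive side of it, and let $C$ be the union of the tiles that meet $\Pi$. Note that $\Pi$ lies in the interior of $C$.

\begin{lemma}\label{carrier}
$C$ is a convex right-angled polyhedron, and it has faces on both sides of $\Pi$.
\end{lemma}

\begin{proof}
Take a tile of $C$, let $F$ be its face in $\Pi$, and let $F'$ be any of its faces. If $F'$ equals $F$ or shares an edge with $F$, then the tile across $F'$ is also in $C$. Otherwise the reflections in $F$ and $F'$ do not commute: by Theorem~\ref{poincare}, killing the other generators maps the reflection group of the tile onto $\Z/2*\Z/2$. So the wall of $F'$ is not perpendicular to $\Pi$, and is therefore disjoint from $\Pi$. Since every tile of $C$ meets $\Pi$, all of $C$ lies on one side of this wall.

Thus $\partial C$ consists of the faces of the second kind, which occur on both sides of $\Pi$, and $C$ has a supporting wall at every boundary point. Hence $C$ is convex. Its dihedral angles are right because they are angles between walls.
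\end{proof}

From now on, $R\subset\Lambda$ is the group generated by the reflections in the faces of $C$.

Let $V$ be the set of ideal vertices of the faces in $\Pi$; it is empty for the dodecahedron. Given $v\in V$, choose coordinates in which $v=\infty$, $\Pi=\{y=0\}$ with positive side $\{y>0\}$, and the octahedra with vertex $v$ lie over the squares of the integer grid. The lower faces of these octahedra lie on hemispheres of radius $\frac12$, so the octahedra cover the horoball $B_v=\{z>1\}$. This horoball does not depend on the choice of such coordinates, and
$$C\cap B_v=\{|y|\leq1,\ z>1\}.$$

\begin{lemma}\label{cusp}
If $r\in R$ preserves orientation and $r\Pi$ meets $B_v$, then, in these coordinates, $r$ is a translation in the $y$-direction.
\end{lemma}

\begin{proof}
The reflections in $\{y=1\}$ and $\{y=-1\}$ generate a dihedral group $D\subset R$, and the $D$-translates of $C$ cover $B_v$. The interior of $rC$ contains $r\Pi$, so it meets one of these translates. Theorem~\ref{poincare} gives $r\in D$, and the orientation-preserving elements of $D$ are translations in the $y$-direction.
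\end{proof}

\section{Construction of the totally geodesic examples.}\label{secgeod}

Fix a surface $S$ of finite negative Euler characteristic. Take $\Delta$ to be the dodecahedron if $S$ is closed, and the octahedron otherwise.

\begin{lemma}\label{surface}
There is a subgroup $G\subset\Lambda$ that preserves $\Pi$ and each of its sides and acts freely on $\Pi$, such that $\Pi/G$ has finite area and is diffeomorphic to $S$.
\end{lemma}

\begin{proof}
There is one case for each polyhedron.

\begin{case}
$S$ has no punctures.
\end{case}

Take a pentagonal face in $\Pi$. The reflections in the five walls perpendicular to $\Pi$ along its edges generate a subgroup of $\Lambda$ that preserves each side of $\Pi$ and acts on $\Pi$ as the reflection group of the pentagon. Map this group onto $(\Z/2)^2=\langle a,b\rangle$ by sending the generators, in cyclic order, to $a,b,a,b,ab$. Consecutive generators have independent images, so the kernel acts freely on $\Pi$. The quotient has $4$ faces, $10$ edges and $5$ vertices. It therefore has $\chi=-1$, and is a torus with one cross-cap.

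An $n$-sheeted cover of the torus induces a cover of this surface by a torus with $n$ cross-caps, which is the non-orientable closed surface with $\chi=-n$. Its orientation cover is the orientable closed surface with $\chi=-2n$. Hence some subgroup $G$ of the kernel has $\Pi/G\cong S$.

\begin{case}
$S$ has at least one puncture.
\end{case}

Decompose $S$ into finitely many triangles whose vertices are the punctures, allowing identifications among the edges of a triangle. To do so, start with the sphere as a doubled triangle, the projective plane as a square with two vertex classes, or any other closed surface as its standard polygon with one vertex class. Draw diagonals, and add any further punctures by coning triangles.

Make each triangle an ideal hyperbolic triangle, and mark on each edge the foot of the perpendicular from the opposite vertex. Glue by the isometries that match the marks. The two marks at a corner lie on a common horocycle, so these horocyclic arcs close up around each puncture, and the metric is complete. In the universal cover, neighboring triangles are mirror images. The universal cover can therefore be identified with $\Pi$, tiled by its faces.

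Extend each deck transformation to the isometry of $\HH$ that preserves the sides of $\Pi$. There is only one regular ideal octahedron on a given side of a given ideal triangle, so the extension takes tiles of $C$ to tiles of $C$. Since one tile determines the tiling, the extension lies in $\Lambda$. These extensions form the group $G$.
\end{proof}

We identify $S$ with $\Pi/G$.

\begin{theorem}\label{geodesic}
Let $\Lambda_0$ be any torsion-free, orientation-preserving, normal subgroup of finite index in $\Lambda$, and put
$$K=R\cap\Lambda_0,\qquad \G=KG,\qquad N=\HH/\G.$$
Then $N$ is a hyperbolic 3-manifold of finite volume, $G$ is the stabilizer of $\Pi$ in $\G$, and $f_0\colon S\to N$ is a proper, two-sided, totally geodesic embedding. In addition:
\begin{enumerate}
\item\label{closed} $N$ is closed when $S$ is closed, and orientable when $S$ is orientable.
\item\label{ends} $f_0$ sends distinct ends of $S$ into distinct cusp ends of $N$.
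\item\label{loop} Some loop in $N$ meets $f_0(S)$ exactly once, and transversely.
\item\label{involution} $f_0(S)$ is a component of the fixed point set of an isometric involution of $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G$ preserves $C$, so it normalizes $R$ and hence $K$. Also $G\cap R=\{1\}$, by Theorem~\ref{poincare}. Thus $\G=K\rtimes G$ is a subgroup of $\Lambda$, and it is torsion-free because $K$ and $G$ are. Every tile is $R$-equivalent to a tile of $C$, and the tiles of $C$ fall into finitely many $G$-orbits. Since $[RG:\G]=[R:K]$ is finite, there are finitely many $\G$-orbits of tiles. So $N$ has finite volume, and is closed when $\Delta$ is compact. When $S$ is orientable, $G$ preserves the orientation and the sides of $\Pi$, and so $\G$ preserves the orientation of $\HH$. This proves item~\ref{closed}.

For $k\in K\setminus\{1\}$ and $g\in G$, the plane $kg\Pi=k\Pi$ lies in the interior of $kC$, and so misses $\Pi$. Hence $G$ is the stabilizer of $\Pi$ and $f_0$ is injective. It is proper by Lemma~\ref{proper}.

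The ends of $S$ correspond to the $G$-orbits in $V$. If $v,w\in V$ give the same cusp of $N$, then $v=kgw$ for some $k\in K$ and $g\in G$. The plane $k\Pi$ then has $v$ as an ideal point, so it meets $B_v$. By Lemma~\ref{cusp}, $k$ fixes $v$. Thus $v=gw$, which proves item~\ref{ends}.

Let $s$ and $s'$ be reflections in faces of $C$ on the positive and negative sides of $\Pi$, respectively. Let $m\geq1$ be least with $k=(ss')^m\in K$. In the sequence
$$C,\quad sC,\quad ss'C,\quad ss'sC,\quad\ldots,\quad (ss')^mC=kC,$$
consecutive terms share a face. No intermediate term is a $K$-translate of $C$, because $m$ is least and words of odd length reverse orientation. So no intermediate term meets a $\G$-translate of $\Pi$. Join a point $p\in\Pi$ to $kp$ by a path through this sequence that leaves $\Pi$ on its positive side, arrives at $k\Pi$ from its negative side, and meets these two planes only at its endpoints. Its projection is the loop in item~\ref{loop}.

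Finally, the reflection in $\Pi$ lies in $\Lambda$, preserves $C$ and commutes with $G$. It therefore normalizes $\G$, and descends to the involution in item~\ref{involution}.
\end{proof}

\section{The proof of Theorem~\ref{admiss}.}

One direction of Theorem~\ref{admiss} is item~\ref{neg} of Theorem~\ref{restrict}. The other is contained in the next theorem, for which we only have to choose $\Lambda_0$.

\begin{theorem}\label{exist}
For every $H\in[0,1)$ and every surface $S$ of finite negative Euler characteristic, $S$ has a proper, two-sided embedding in a hyperbolic 3-manifold $N$ of finite volume whose image $\Sigma$ has these properties:
\begin{enumerate}
\item $\Sigma$ is totally umbilic with mean curvature $H$.
\item $N\setminus\Sigma$ is connected.
\item $N$ is closed when $S$ is closed, and orientable when $S$ is orientable.
\item The ends of $\Sigma$ are represented by annuli lying in pairwise distinct cusp ends of $N$.
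\end{enumerate}
\end{theorem}

\begin{proof}
Keep the notation of Section~\ref{secgeod}, and let $T=\tanh^{-1}H$. For $v\in V$, let $B_v'=\{z>e^{2T}\}$, so that every point within distance $2T$ of a point of $B_v'$ lies in $B_v$. There are finitely many $G$-orbits of faces in $\Pi$, and each face becomes compact when the horoballs at its ideal vertices are removed. So there is a compact set $Y\subset\Pi$ with
$$\Pi\subset GY\cup\bigcup_{v\in V}B_v'.$$
By the local finiteness in Theorem~\ref{poincare}, the set
$$\cF=\{r\in R\setminus\{1\}\mid d(Y,rC)\leq2T\}$$
is finite. Let $\Lambda_0$ be the orientation-preserving part of the subgroup that Theorem~\ref{linear} provides for $\cF$, and form $K$, $\G$ and $N$ as in Theorem~\ref{geodesic}.

We claim that $f_T\colon S\to N$ is injective. If not, $k\Pi_T$ meets $\Pi_T$ for some $k\in K\setminus\{1\}$, and so some $p\in\Pi$ satisfies $d(p,k\Pi)\leq2T$. If $p\in gY$ with $g\in G$, then $g^{-1}kg$ belongs to $\cF\cap K$, which is empty. Hence $p\in B_v'$ for some $v$, and $k\Pi$ meets $B_v$. By Lemma~\ref{cusp}, $k$ is a nontrivial translation in the $y$-direction in the coordinates at $v$. But in those coordinates $\Pi_T$ is the Euclidean half-plane $\{y=z\sinh T\}$, which is disjoint from every such translate of itself. This proves the claim.

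By Lemma~\ref{proper}, $f_T$ is a proper embedding and is properly homotopic to $f_0$. Its image $\Sigma$ is two-sided and totally umbilic, with mean curvature $\tanh T=H$. A proper homotopy does not change the end of $N$ into which an end of $S$ is sent. Nor does it change the mod~$2$ intersection number with the loop of Theorem~\ref{geodesic}. That number is $1$, so $\Sigma$ does not separate $N$. The last two properties now follow from items~\ref{closed} and~\ref{ends} of Theorem~\ref{geodesic}.
\end{proof}

\end{document}
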